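# Infinitely Many Instantons for the Decay of a Kaluza-Klein Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** A magnetic field in five-dimensional Kaluza-Klein theory has two known decay instantons, both given by the euclidean Kerr metric. We show that it has infinitely many. They are obtained by promoting the Kerr parameters to $N\times N$ matrices. For each $N\ge2$ and each nontrivial field, at least $2^{N-1}$ of the resulting Ricci-flat metrics are complete and smooth. The construction yields every instanton that has the symmetries of Kerr and creates no black holes. The case $N=2$ is solved in closed form. None of the new instantons is spin, and their actions exceed that of monopole pair creation by at least $N-1$ times the action of Witten's bubble. At zero field, Witten's instanton is the only one in this class.

## 1. Introduction

Flat space compactified on a circle of radius $R$ can decay by forming a bubble of nothing [1]. Dowker, Gauntlett, Gibbons and Horowitz [2] studied what happens when a Kaluza-Klein magnetic field $B$ is present. They found that two members of the euclidean five-dimensional Kerr family [3] approach the same background. One deforms Witten's bubble, and the other creates a pair of monopoles [4]. Writing $b=BR$, with $0<b\le\frac12$, the actions are

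$$I_{\rm bub}=\frac{I_0}{1-b^2},\qquad I_{\rm mon}=\frac{I_0}{b(2-b)},\qquad I_0=\frac{\pi R^2}{8G_4}.\tag{1.1}$$

This analysis was extended to higher dimensions in [5]. Chamblin and Emparan [6] argued that there should also be a solution in which the field accelerates magnetically charged bubbles. As far as we know, no third smooth vacuum instanton for this background has been constructed.

The analogous problem in four dimensions, with $\mathbb R^3\times S^1$ at infinity, is much better understood. Chen and Teo [7] found an instanton other than Kerr, and Li and Sun [8] proved that there are infinitely many. Explicit forms followed in [9–12]. These spaces give static Kaluza-Klein solitons. Their products with euclidean time have infinite action, so they do not describe tunnelling from the magnetic background.

We treat the five-dimensional problem for the *toric* instantons defined in section 2. These have three commuting rotational symmetries and an acceleration horizon, but no black holes. Let $N$ be the number of circles fixed by both the internal and the azimuthal rotations, so that Kerr has $N=1$. We prove the following.

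1. Every toric instanton is given by the explicit metric (3.3). It is uniquely determined by the list of circles that shrink along the axis.
2. For $0<b\le\frac12$ and each $N\ge2$, the number of toric instantons is at least $2^{N-1}$ and at most $2\cdot3^{N-2}$. For $b=0$, Witten's is the only one.
3. No instanton with $N\ge2$ has a spin structure, and each one obeys
$$I\ \ge\ I_{\rm mon}+(N-1)\,I_0 .\tag{1.2}$$
The coefficient $I_0$ cannot be increased.

Several ingredients have precedents. Our metrics are of multi-soliton type [13]. Local five-dimensional solutions of this general kind have long been available [14], and the issue here is global regularity. In four dimensions, Aksteiner [12] showed that the conical defects are the gradient of a convex function of the rod lengths (see also [15]). The bound (4.7) has a four-dimensional counterpart due to Li and Sun [16], and lattice points in a parallelogram are used for ALE spaces in [17]. Our minimisation over a matrix group follows the idea of Kempf and Ness [18]. We prove directly the versions that we need.

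Section 2 defines the class of instantons. Section 3 presents the metric and checks the field equations. In section 4 we show that there are no other toric instantons and that the conical singularities can be removed. Section 5 treats the actions and the decay products, and section 6 discusses what remains open.

## 2. The Magnetic Background

The euclidean background is the flat metric [2]

$$ds^2=z^2d\psi^2+(dx^5)^2+\rho^2d\varphi^2+d\rho^2+dz^2,\qquad \rho,z\ge0,\tag{2.1}$$

with $\psi$ of period $2\pi$ and a twisted identification of $x^5$ and $\varphi$. We write $(n,w)$ for the Killing vector $n\partial_5+w\partial_\varphi$, and set $[(n,w),(n',w')]=nw'-n'w$. The vectors whose flow through $2\pi$ is the identity form a lattice $\Lambda$, generated by $(0,1)$ and $(R,b)$. Two lattice vectors form a basis when their bracket is $\pm R$. Shifting $b$ by integers and reversing $\varphi$, we may assume $0\le b\le\frac12$.

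By a toric instanton we mean a smooth, complete, non-flat, Ricci-flat metric with these identifications, of the form

$$ds^2=z^2d\psi^2+G+e^{2\nu}(d\rho^2+dz^2),\qquad G=\frac{\rho}{{\rm Im}\,\tau}\,|dx^5+\tau\,d\varphi|^2 .\tag{2.2}$$

Here $\tau$ and $\nu$ are functions on the quadrant, with $\tau/i\rho\to1$ and $\nu\to0$ uniformly at infinity. This is the Weyl-Papapetrou form [19] for a metric in which $\partial_\psi$ is orthogonal to the other two rotations and vanishes only on the acceleration horizon $z=0$.

We require the axis $\rho=0$ to consist of finitely many *rods* $t_j<z<t_{j+1}$, where $0=t_0<t_1<\dots<t_N<t_{N+1}=\infty$. On rod $j$ a Killing vector $v_j=(n_j,w_j)$ vanishes. We normalise it to unit surface gravity, so that $v_N=(0,1)$. The junctions $z=t_1,\dots,t_N$ will be called *nuts*. Smoothness requires adjacent rod vectors to be a basis of $\Lambda$ [20]. With suitable signs this reads

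$$v_j\in\Lambda,\qquad d_k\equiv[v_{k-1},v_k]=R .\tag{2.3}$$

To write the field equations, put

$$\epsilon=i\rho,\qquad\zeta=\epsilon+z,\qquad\zeta'=\epsilon-z .$$

Let $\partial$ be the $\zeta$ derivative at fixed $\zeta'$, and let $\star d\zeta=d\zeta$, $\star d\zeta'=-d\zeta'$. Define

$$E_-=\tau,\qquad E_+=-\bar\tau,\qquad F=E_++E_-,\qquad A_\pm=\partial E_\pm/F .$$

The standard reduced vacuum equations [19] become

$$F\,d(z\epsilon\star dE_\pm)=2z\epsilon\,dE_\pm\wedge\star dE_\pm,\tag{2.4}$$

$$2\,\partial\nu=\frac{2\epsilon z}{\zeta}\Big(2A_+A_--\frac1{8\epsilon^2}\Big).\tag{2.5}$$

Equation (2.4) says that $\tau$ is a harmonic map into the hyperbolic plane from flat $\mathbb R^4$, with $\rho$ and $z$ as its two polar radii.

## 3. A Matrix Kerr Metric

### 3.1. The Geometry

Let $T={\rm diag}(t_1,\dots,t_N)$. Our data are a real symmetric matrix $\alpha$ and a real vector $m$ obeying

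$$\alpha^2+mm^T=T^2 .\tag{3.1}$$

We set $\mu=|m|^2$. For each nut, introduce spheroidal coordinates by

$$\rho=\sqrt{r_k^2-t_k^2}\,\sin\theta_k,\qquad z=r_k\cos\theta_k .$$

Let $r$, $s$, $c$ be the diagonal matrices with entries $r_k$, $\sin\theta_k$, $\cos\theta_k$, and define

$$\Sigma=r^2-\alpha c^2\alpha=(r^2-T^2)+\alpha s^2\alpha+mm^T,\qquad \omega=m\,dx^5+\alpha s^2m\,d\varphi .\tag{3.2}$$

The metric is

$$ds^2=z^2d\psi^2+(dx^5)^2+(\rho^2+m^Ts^2m)\,d\varphi^2-\omega^T\Sigma^{-1}\omega+\frac{\det\Sigma}{\det(r^2-T^2c^2)}\,(d\rho^2+dz^2).\tag{3.3}$$

For $N=1$ this is the Kerr instanton of [2], with $t_1^2=\mu+\alpha^2$ the squared horizon radius.

We will also use $S=T^{-1/2}\alpha T^{-1/2}$ and $g=T^{-1/2}m$, in terms of which (3.1) is

$$T-STS=gg^T .\tag{3.4}$$

If $Sx=\chi x$, then $(1-\chi^2)\,x^TTx=(g\cdot x)^2$. Hence $\|S\|\le1$ and $T\pm\alpha\ge0$.

Completing the square shows that the squared norm of the Killing vector $(n,w)$ is the minimum over $\xi\in\mathbb R^N$ of

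$$Q=(n-m\cdot\xi)^2+\rho^2w^2+\sum_k(r_k^2-t_k^2)\,\xi_k^2+\sum_k\sin^2\theta_k\,(mw-\alpha\xi)_k^2 .\tag{3.5}$$

We claim that (3.3) has the form (2.2), with

$$K=\epsilon s^{-2},\qquad y_\pm=(K\mp\alpha)^{-1}m,\qquad E_\pm=\epsilon-m\cdot y_\pm .\tag{3.6}$$

The inverses exist in the open quadrant because ${\rm Im}\,K>0$.

To prove the claim, write $Q=|Z|^2$, where $Z\in\mathbb C^{N+1}$ has components

$$Z_0=n-m\cdot\xi+\epsilon w,\qquad Z_k=\sin\theta_k\,\big(mw-(K+\alpha)\xi\big)_k .$$

Then $n+\tau w=Z_0-\sum_k(y_-)_kZ_k/\sin\theta_k$. This linear functional of $Z$ has squared norm $1+|s^{-1}y_-|^2={\rm Im}\,\tau/\rho$. Its kernel is the complex span of the vectors $Z$ with $n=w=0$. Since $\alpha$ is symmetric, these have real hermitian product with every $Z$ of the above form. The minimising $Z$ is therefore hermitian-orthogonal to the kernel and saturates the Cauchy-Schwarz inequality. This gives $G$ as in (2.2).

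### 3.2. The Field Equations

The diagonal matrix $K$ satisfies $T^2=K(\epsilon K-\zeta\zeta')/(K-\epsilon)$. Put

$$L=\frac{K-\zeta'}{K-\zeta},\qquad P=\frac{\epsilon(K-\zeta)}{K-\epsilon}.$$

The relation for $K$ and its derivative give

$$\begin{aligned}&T^2-\zeta^2=P(K-\zeta),&&T^2+\zeta\zeta'-2\epsilon K=-P(K-\zeta'),\\&\partial K=-KL/2\epsilon,&&P(\partial K-\tfrac12)=-\tfrac12(K+\zeta).\end{aligned}\tag{3.7}$$

The matrix $D=\alpha+\zeta-P=\alpha+r^2/z$ is invertible, since $r^2/z>T$ in the open quadrant. Consider the vectors

$$\begin{aligned}X_\pm&=(K-\zeta)\partial y_\pm+(\partial K-\tfrac12)y_\pm=(\pm\alpha-\zeta)\partial y_\pm-\tfrac12y_\pm,\\Y_\pm&=(K-\zeta)y_\pm-(K-\zeta')y_\mp=(\pm\alpha-\zeta)y_\pm+(\pm\alpha+\zeta')y_\mp .\end{aligned}$$

Apply $\alpha+\zeta$ to the second form of each, using (3.1), and apply $P$ to the first form, using (3.7). Subtracting gives $DX_+=(\partial E_+)\,m$ and $DY_+=F\,m$. The same calculation with $\alpha\to-\alpha$ covers the lower sign. Hence

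$$X_\pm=A_\pm Y_\pm .\tag{3.8}$$

Let $H_\pm=m^T(\pm\alpha-\epsilon)y_\pm-z^2/2$ and $H=H_+-H_-$. Contracting (3.8) with $m$ yields $\partial H_\pm=A_\pm(\pm H-2z\epsilon)$. The $\zeta'$ derivative follows by exchanging $\zeta$ and $\zeta'$, which reverses the sign of $z$. Together these read

$$dH_\pm=\pm\frac HF\,dE_\pm-\frac{2z\epsilon}{F}\star dE_\pm .\tag{3.9}$$

The difference of the two equations is $d(H/F)=-2z\epsilon F^{-2}\star d(E_+-E_-)$. Inserting this in the exterior derivative of (3.9) gives (2.4).

We turn to (2.5). Define $M_j=y_+^TKL^jy_-$. From (3.6), and from $\partial E_\pm=\frac12+y_\pm^T(\partial K)y_\pm$, we have

$$M_0=\epsilon-F/2,\qquad y_\pm^TKLy_\pm=\epsilon-2\epsilon FA_\pm .$$

Differentiate the first relation, using (3.8) and the diagonal identity

$$\partial K-\frac{2K(\partial K-\frac12)}{K-\zeta}=\frac K{2\epsilon}\Big(1+\frac\zeta z(L^2-1)\Big).$$

The result is

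$$\frac{M_0-M_2}{2\epsilon F}=\frac{2\epsilon z}{\zeta}\Big(2A_+A_--\frac1{8\epsilon^2}\Big).\tag{3.10}$$

It remains to show that the left side is $2\partial\nu$. We have $\Sigma-mm^T=(\alpha+K)s^2(\alpha-K)$ and $\det(\Sigma-mm^T)/\det\Sigma=G_{55}=2\epsilon/F$. The conformal factor in (3.3) is therefore

$$e^{2\nu}=\frac F{2\epsilon}\,\frac{\det(K-\alpha)\det(K+\alpha)}{\det C},\qquad C=\frac{K(K-\zeta)(K-\zeta')}{K-\epsilon}.\tag{3.11}$$

By (3.7), $\partial\log C=\partial K\,[(K-\zeta)^{-1}+(K-\zeta')^{-1}]$.

Next, $D(K-\zeta)=(\alpha+\zeta)(K-\alpha)-mm^T$. This identity and its image under $\zeta\leftrightarrow\zeta'$, $\alpha\to-\alpha$ give

$$\begin{aligned}(K-\zeta)(K-\alpha)^{-1}&=1+D^{-1}P-Y_+y_+^T/F,\\(K-\zeta')(K+\alpha)^{-1}&=1-D^{-1}PL+Y_+y_-^T/F .\end{aligned}$$

The terms in $D^{-1}$ cancel from the diagonal of $(K-\alpha)^{-1}+(K+\alpha)^{-1}$. Tracing against $\partial K$, we find

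$$\begin{aligned}\partial\log\frac{\det(K-\alpha)\det(K+\alpha)}{\det C}&=-\frac1F\sum_k\partial K_k\,\big(y_+^2+y_-^2-(L+L^{-1})y_+y_-\big)_k\\&=-\partial\log\frac F\epsilon+\frac{M_0-M_2}{2\epsilon F}.\end{aligned}$$

With (3.10) and (3.11), this is (2.5). Thus (3.3) is Ricci flat.

### 3.3. Regularity

A subscript $>j$ will denote the submatrix with indices greater than $j$. Define $v_j=(n_j,w_j)$ by the following identity in $\sigma$:

$$\det(S+\sigma gg^T)_{>j}=w_j+\sigma n_j .\tag{3.12}$$

The Desnanot-Jacobi identity, applied to $S_{>k-1}$ bordered by $g$, gives

$$d_k=\Big(\det\,(g_l,\ S_{l,k+1},\dots,S_{lN})_{l=k,\dots,N}\Big)^2 .\tag{3.13}$$

We call any sequence $v_0,\dots,v_N$ with $v_N=(0,1)$ and all $d_k>0$ a *chain*. From now on we consider only data for which (3.12) is a chain.

For such data no nonempty set of indices can *decouple*, meaning that $g$ vanishes on it and $S$ does not link it to the other indices. Indeed, (3.13) would vanish for the largest $k$ in such a set.

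The matrix $\Sigma$ is positive for $\rho>0$, by (3.2). On the axis, at nut $k$ or on an adjacent rod, a null vector $\xi$ would satisfy

$$m\cdot\xi=0,\qquad \xi_l=0\ \ (l<k),\qquad(\alpha\xi)_l=0\ \ (l>k).$$

This is excluded by $d_k>0$. So $\Sigma$ is positive on the closed quadrant, and away from the nuts all metric coefficients are analytic in $\rho^2$ and $z^2$. At $z=0$ we have $c=0$ and $\nu=0$, so the acceleration horizon is regular.

On rod $j$ we have $\theta_k=0$ for $k\le j$ and $r_k=t_k$ for $k>j$. There (3.5) is a sum of only $N+1$ squares. Restrict it to the span of $\xi$ and one Killing vector $u$. Its determinant is $G(u,u)\det\Sigma$. It is also the product of the $N+1$ coefficients times the squared determinant of the $N+1$ linear forms. Equating the two gives

$$e^{2\nu}G(u,u)=[u,v_j]^2\qquad\text{on rod }j .\tag{3.14}$$

So $v_j$ vanishes on the rod. Since $\det G=\rho^2$, we get $G(v_j,v_j)=\rho^2e^{2\nu}(1+O(\rho^2))$. Thus the vectors (3.12) are the rod vectors, with unit surface gravity.

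Near nut $k$, use $\rho_1=(r_k^2-t_k^2)^{1/2}$ and $\rho_2=t_k\sin\theta_k$. Then

$$\frac{d\rho^2+dz^2}{r_k^2-t_k^2\cos^2\theta_k}=\frac{d\rho_1^2}{t_k^2+\rho_1^2}+\frac{d\rho_2^2}{t_k^2-\rho_2^2},$$

and everything else in (3.3) is analytic in $\rho_1^2$ and $\rho_2^2$. The vectors $v_{k-1}$ and $v_k$ vanish with unit surface gravity at $\rho_1=0$ and $\rho_2=0$ respectively, and their inner product is divisible by $\rho_1^2\rho_2^2$. If they form a basis of $\Lambda$, the metric is therefore smooth on $\mathbb R^2\times\mathbb R^2\times S^1$.

We conclude that (3.3) is smooth whenever its chain satisfies (2.3).

### 3.4. The Euclidean Action

Let $\varrho^2=\rho^2+z^2$. For large $\varrho$,

$$G_{55}\simeq1-\frac\mu{\varrho^2},\qquad G_{\varphi\varphi}\simeq\rho^2\Big(1+\frac\mu{\varrho^2}\Big),\qquad e^{2\nu}\simeq1+\frac{\mu z^2}{\varrho^4}.$$

All further terms, including the cross term, are $O(\varrho^{-3})$ in an orthonormal frame. The metric is therefore complete and approaches (2.1).

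The action of a Ricci-flat metric is a surface term, which depends only on the terms displayed. These are the same as for Kerr with mass parameter $\mu$. The evaluation in section 3.2 of [2] thus applies, and gives

$$I=\frac{\pi^2\mu R}{4G_5}=\frac{\mu}{R^2}\,I_0 .\tag{3.15}$$

## 4. Existence and Uniqueness

### 4.1. A Variational Principle

We wish to prescribe the chain and solve for the data. An upper triangular matrix $U$ acts on pairs by $(S,g)\to(USU^T,Ug)$. It multiplies the vector $v_j$ of (3.12) by $\prod_{k>j}U_{kk}^2$.

Matrices with $U_{kk}=\pm1$ bring any pair that defines a chain to a normal form. Use $g_N$ as a pivot to clear the rest of $g$, then $S_{N-1,N}$ to clear the entries above it, and so on. The pivots are nonzero by (3.13). We arrive at $g_0=\sqrt{d_N}\,e_N$ and a tridiagonal matrix $S_0$, with diagonal entries $\kappa_k$ and off-diagonal entries $\gamma_k>0$. For this pair,

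$$v_{N-1}=(d_N,\kappa_N),\qquad v_{k-1}=\kappa_kv_k-\gamma_k^2v_{k+1}\quad(k<N).\tag{4.1}$$

Normal forms thus correspond one-to-one with chains. If (2.3) holds, then $\gamma_k=1$ and $\kappa_1,\dots,\kappa_{N-1}$ are integers.

Fix a chain $v$ and nut positions $t$, and let $\ell_j=t_{j+1}^2-t_j^2$ for $0\le j<N$. For upper triangular $U$ with positive diagonal, set

$$\alpha=US_0U^T,\qquad m=Ug_0,\qquad\lambda_j=\prod_{k>j}\frac{U_{kk}^2}{t_k}.$$

The chain of $(\alpha,m,T)$ is then $(\lambda_jv_j)$. Define

$$J_v(t)=\min_U\Big({\rm tr}\,\alpha^2+2|m|^2-{\rm tr}\,T^2-2\sum_j\ell_j\log\lambda_j\Big).\tag{4.2}$$

*The minimum is attained at exactly one $U$, and this is the only $U$ for which (3.1) holds.*

To see that it is attained, note that each $\lambda_j$ is bounded by a polynomial in the entries of $\alpha$ and $m$. On a sublevel set, therefore, $\alpha$, $m$ and all $\log\lambda_j$ are bounded. The elimination above recovers $U$ continuously from $(\alpha,m)$, so the sublevel sets are compact.

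Under $\delta U=\eta U$, with $\eta$ upper triangular, the function varies by $4\,{\rm tr}\,\eta(\alpha^2+mm^T-T^2)$. Its critical points are thus the solutions of (3.1).

Now start at a critical point and act with a further $U$. Write $U^TU=e^W$, where $W$ has eigenvalues $x_k$. In an eigenbasis of $W$, the first two terms of (4.2) become

$$\sum_{k,l}\alpha_{kl}^2e^{x_k+x_l}+2\sum_km_k^2e^{x_k}.$$

Since $e^x\ge1+x$, they increase by at least $2\,{\rm tr}(WT^2)$. Moreover,

$${\rm tr}(WT^2)=\sum_j\ell_j\,{\rm tr}\,W_{>j}\ \ge\ -\sum_j\ell_j\log\det(e^{-W})_{>j}=\sum_j\ell_j\log\prod_{k>j}U_{kk}^2 .$$

The inequality is Jensen's, applied in an eigenbasis of $(e^{-W})_{>j}$. So the function in (4.2) cannot decrease. Equality in the second inequality forces $W$ to be diagonal. Equality in the first then makes the set of $k$ with $x_k\neq0$ decouple, so $W=0$. This proves the assertion.

From now on $\lambda_j$ denotes its value at the minimum. Because the minimiser is unique, $J_v$ is continuously differentiable and can be differentiated at fixed $U$. We find

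$$J_v=\mu-2\sum_j\ell_j\log\lambda_j,\qquad\frac{\partial J_v}{\partial\ell_j}=-2\log\lambda_j .\tag{4.3}$$

We say that $v$ is *realised* at $t$ if all $\lambda_j=1$ there. Suppose this is so, and consider other nut positions $t_k'=x_kt_k$. Acting on $(\alpha,m)$ with ${\rm diag}(\sqrt{x_k})$ gives a trial point for $J_v(t')$. By (3.1),

$$J_v(t')\le\mu-\frac12\sum_{k,l}\alpha_{kl}^2(x_k-x_l)^2-\sum_km_k^2(x_k-1)^2 .$$

The two sums vanish together only if the set of $k$ with $x_k\ne1$ decouples. Hence

$$J_v(t')<J_v(t)=\mu\qquad\text{for all }t'\ne t .\tag{4.4}$$

In particular, *a chain is realised by at most one set of data*, up to sign changes of the basis vectors, which leave (3.3) unchanged.

### 4.2. Every Toric Instanton is Matrix Kerr

Take any toric instanton, with nuts $t$ and chain $v$. The minimiser of (4.2) gives a metric (3.3) with the same nuts and the same rod directions. We compare the two by the method of the black hole uniqueness theorems [20].

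The hyperbolic distance between the two functions $\tau$ is subharmonic on $\mathbb R^4$ away from the planes $\rho=0$ and $z=0$. It tends to zero at infinity.

It is also bounded. Near a rod, both matrices $G$ are comparable to ${\rm diag}(\rho^2,1)$ in a basis beginning with $v_j$. Near a nut, $\zeta^2/2$ is holomorphic with imaginary part $\rho z$, which to leading order is proportional to the product of the two polar radii. Those radii are therefore comparable to $\rho_1$ and $\rho_2$, and both matrices are comparable to ${\rm diag}(\rho_1^2,\rho_2^2)$ in the basis $v_{k-1},v_k$.

The two planes have codimension two, so they are removable for bounded subharmonic functions. By the maximum principle the two functions $\tau$ agree. So do the two functions $\nu$, by (2.5) and the condition at infinity. Thus the instanton is (3.3) and its chain is realised. With (4.4), this proves result 1.

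### 4.3. Restrictions on the Chain

For a realised chain, $\|S\|<1$. To see this, suppose that $S$ has an eigenvalue $\pm1$. By (3.4) the eigenspace is orthogonal to $g$ and invariant under $T$. It then contains a basis vector $e_k$, and the index $k$ decouples, which is impossible. From (3.12) it follows that

$$|w_j|<1\qquad(j<N).\tag{4.5}$$

If $b=0$, every $w_j$ is an integer, so $w_j=0$ for $j<N$. Adjacent rod vectors are independent, so $N=1$ and $\alpha=0$. This is Witten's instanton.

Now let $b>0$. The only possibilities for $v_{N-1}$ are

$$u_1=(R,b),\qquad u_2=(R,b-1).\tag{4.6}$$

For $N=1$, the chain with $v_0=(R,w)$ is realised by $t_1=R/(1-w^2)$ and $\alpha=wt_1$. Then $\mu=R^2/(1-w^2)$, and we recover (1.1).

For $N\ge2$ we claim that every instanton has

$$\kappa_k\in\{-1,0,1\}\qquad(k<N).\tag{4.7}$$

Write $S=US_0U^T$ and $g=Ug_0$ with $U_{ll}=1$. Put $x=U^{-T}e_k$ and $x'=Sx$. Then $x$ is supported on indices $\ge k$, with $x_k=1$, while $x'$ is supported on indices $\le k+1$, with $x'_{k+1}=1$.

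Since $g\cdot x=0$, equation (3.4) gives $x^TTx=x'^TTx'$. Also $|x'|<|x|$. Hence, for every $h>0$,

$$\sum_l(t_l-h)(x_l^2-x_l'^2)<0 .$$

Taking $h=t_k$ gives $|x_{k+1}|<1$, and taking $h=t_{k+1}$ gives $|x'_k|<1$. The integer $\kappa_k=x\cdot x'=x_k'+x_{k+1}$ therefore satisfies (4.7).

Condition (4.5) for $j=N-2$ now fixes $\kappa_{N-1}={\rm sgn}\,w_{N-1}$. So $(v_{N-2},v_{N-1})$ is either $(u_2,u_1)$ or $(-u_1,u_2)$. There are at most three choices for each further rod, which gives the upper bound $2\cdot3^{N-2}$.

We also see that the circles $u_1$, $u_2$ and $v_N=u_1-u_2$ all shrink somewhere. Spinors, referred to an invariant frame, must be antiperiodic around any circle that shrinks smoothly. If they are antiperiodic around $u_1$ and $u_2$, they are periodic around $u_1-u_2$. Hence there is no spin structure when $N\ge2$.

### 4.4. Limits of Solutions

The existence proof needs control of two limits.

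**A nut at the origin.** Row $k$ of the matrix $(m,\alpha)$ has length $t_k$. Hadamard's inequality applied to (3.13) shows that any solution of (3.1) has $d_1\le t_1$. For the minimiser of (4.2) this reads

$$\lambda_0\lambda_1d_1\le t_1 .\tag{4.8}$$

Let $N\ge2$, and let $v'=(v_1,\dots,v_N)$ be the chain with its first vector removed. Suppose that $t_1\to0$, while $(t_2,\dots,t_N)$ tends to a positive, strictly increasing sequence $t'$. Then

$$\lambda_0\to0,\qquad\lambda_j\to\lambda_j'\ \ (j\ge1),\qquad\liminf J_v(t)\ge J_{v'}(t'),\tag{4.9}$$

where $\lambda_j'$ is the factor multiplying $v_j$ in the problem $(v',t')$.

Indeed, the $\lambda_j$ are bounded above, because $\|S\|\le1$ and $g_k^2\le t_k$. A fixed trial matrix shows that $J_v$ is bounded above. By (4.3), the $\lambda_j$ with $j\ge1$ are then bounded away from zero, and (4.8) gives $\lambda_0\to0$.

The first row of $(m,\alpha)$ tends to zero. Any limit of the remaining entries solves (3.1) for $t'$, with rod vectors that are positive multiples of those of $v'$. By section 4.1 it is the minimiser for $(v',t')$. The inequality for $J_v$ now follows from (4.3), since eventually $\ell_0\log\lambda_0<0$.

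**Colliding nuts.** Consider a solution of (3.1) in which a maximal group of nuts coincide, $t_{a+1}=\dots=t_{a'}=h>0$. Let $V$ be the span of the corresponding basis vectors. The equation $\alpha^2x=h^2x$ is equivalent to $(T^2-h^2)x=m\,(m\cdot x)$.

If $m$ is not orthogonal to $V$, the solution space is $V\cap m^\perp$. If $m\perp V$, the solution space contains $V$ with codimension at most one, so the $\alpha$-invariant space $V\cap\alpha V$ has codimension at most one in $V$. Thus either the group decouples, or $V$ has a hyperplane that is orthogonal to $m$ and on which $S$ acts as an involution.

In the latter case, let $f$ be the unit normal to the hyperplane. Extend the involution to $V$ by $f\to f$ or $f\to-f$. This gives two symmetric orthogonal matrices $O_+$ and $O_-$, which we label so that

$$\det O_+=1,\qquad\det O_-=-1,\qquad O_+-O_-=\pm2ff^T .\tag{4.10}$$

The group couples to $g$ and to the other indices only through $f$. Taking the Schur complement of the indices $>a'$ in (3.12) therefore alters the block on $V$ only by a multiple of $ff^T$, and minors are affine in that multiple. It follows that for $a\le j\le a'$ the vector $v_j$ is a fixed linear function of the two numbers $o_j^\pm=\det(O_\pm)_{>j}$. Evaluating at $j=a$ and $j=a'$, we obtain

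$$2v_j=o_j^+\,(v_{a'}+v_a)+o_j^-\,(v_{a'}-v_a).\tag{4.11}$$

Call a segment $v_a,\dots,v_{a'}$ of a chain *collapsible* if $a'\ge a+2$ and (4.11) holds for some symmetric orthogonal matrices obeying (4.10). This is a closed condition, since the matrices range over a compact set. A collapsible segment has two properties.

(i) All its vectors lie in the parallelogram with vertices $\pm v_a$, $\pm v_{a'}$. This holds because $|o_j^\pm|\le1$.

(ii) Its intermediate vectors, those with $a<j<a'$, cannot meet both pairs of opposite sides. In particular, none of them is a vertex.

To prove (ii), note that an orthogonal matrix with a proper trailing minor equal to $\pm1$ is block diagonal. If both pairs of sides were met, the upper right entries of $O_+$ and $O_-$ would both vanish, and so $f_{a+1}f_{a'}=0$. If $f_{a'}=0$, then $o^+_{a'-1}=o^-_{a'-1}$ and $d_{a'}=0$. If $f_{a+1}=0$, then the numbers $o^\pm_{a+1}=\pm(O_\pm)_{a+1,a+1}$ are opposite and $d_{a+1}=0$. Neither is possible for a chain.

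### 4.5. Removing the Conical Singularities

Call a chain *admissible* if it obeys (4.5) and has no collapsible segment. Here we do not require its vectors to lie in $\Lambda$, so the admissible chains form an open subset of $\mathbb R^{2N}$. We show that *within this set, the realised chains are both open and closed.*

For openness, note that no eigenvector of $\alpha$ is orthogonal to $m$. Such a vector would be an eigenvector of $T^2$, and its index would decouple. So $\alpha$ has distinct eigenvalues, and the components of $m$ in its eigenbasis can be taken positive. These $2N$ numbers determine the data, by diagonalising $\alpha^2+mm^T$, and they range over an open set. The chain depends on them continuously, and injectively by (4.4). Invariance of domain shows that the image is open.

For closedness, let realised chains converge to an admissible one. We first show that $t_N$ stays bounded. If it does not, divide $\alpha$, $m$ and $T$ by $t_N$ and pass to a convergent subsequence. In the limit all $n_j$ vanish, while (4.5) still holds. Consider the top group of coincident nuts, with $a'=N$. There are two cases.

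- If $m\perp V$, then $V$ is the whole eigenspace of $\alpha^2$ for the eigenvalue $h^2$, because $h^2$ is the largest eigenvalue of $T^2$. So $S_{>a}$ is an involution and $|w_a|=1$.
- Otherwise $g_{>a}$ is a nonzero multiple of $f$, and (3.12) gives $n_a=\pm|g_{>a}|^2\neq0$.

Both are contradictions, so $t_N$ is bounded. Since $t_1\ge d_1$, a subsequence of the data converges to a solution with $0<t_1\le\dots\le t_N$. No group can decouple and no segment is collapsible, so the nuts are distinct. The limiting chain is therefore realised.

This yields an inductive step. *If $v'=(v_1,\dots,v_N)$ is realised, and $(\eta v_0,v_1,\dots,v_N)$ is admissible for all $0<\eta\le1$, then $v$ is realised.*

To prove it, consider the chains $(\lambda_jv_j)$ with $\lambda_0$ small and positive and the other $\lambda_j$ close to 1. Their segments with $a\ge1$ are not collapsible, by closedness of that condition. Their segments with $a=0$ are not collapsible either, because a parallelogram of small area cannot contain both $\lambda_1v_1$ and $\lambda_2v_2$. These chains thus form a connected admissible set, which meets the given path. By (4.9), applied at the positions $t'$ that realise $v'$, the set contains a realised chain. Hence the whole path is realised.

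Now let $0<b\le\frac12$, and put $u_3=u_1+u_2=(2R,2b-1)$. Each of $u_1,u_2,u_3$ has $|w|<1$, and any two of them form a basis of $\Lambda$. Start with either of the two pairs $(v_{N-2},v_{N-1})$ found in section 4.3. Choose each further $v_{k-1}$ to be either of the two $u$'s not parallel to $v_k$, with its sign fixed by $d_k=R$. This gives $2^{N-1}$ chains obeying (2.3).

None of their segments is collapsible, even when $v_0$ is replaced by $\eta v_0$. There are three cases.

- The end vectors are parallel. Then (i) contradicts $d_{a+1}>0$.
- The end vectors form a basis of $\Lambda$ at $\eta=1$. The only nonzero lattice points in that parallelogram are its vertices. So $v_{a+1}=\pm v_{a'}$, contradicting (ii).
- The end vectors are $\pm u_3$ and $v_N$ at $\eta=1$. Up to sign, the intermediate vectors include both $u_1=\frac12(u_3+v_N)$ and $u_2=\frac12(u_3-v_N)$. These lie on adjacent sides, contradicting (ii). If $u_3$ is shortened they lie outside, contradicting (i).

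By induction from $N=1$, all $2^{N-1}$ chains are realised. By section 3, each gives a complete smooth instanton. This finishes the proof of result 2.

## 5. The New Decay Channels

### 5.1. The Instantons with Two Nuts

For $N=2$ the data can be written down. Let $\frac12<q<1$ and $p=1-q$, and take

$$S=\begin{pmatrix}1-2q+wq^2&1-wq\\1-wq&w\end{pmatrix},\qquad g=\sqrt R\begin{pmatrix}-q\\1\end{pmatrix},\qquad w=\frac{(q-p)(1+pq)}{q(1+pq^2)},\tag{5.1}$$

$$t_2=\frac{R\,q^2(1+pq^2)^2}{p(q-p)(1+q)(1+2pq)},\qquad t_1=\frac{p(1+q)}{q(1+p)}\,t_2 .\tag{5.2}$$

Equation (3.4) is verified by substitution, using

$$S_{11}=-\frac{p(q-p)}{1+pq^2},\qquad S_{12}=\frac{p(2+pq)}{1+pq^2}.$$

The rod vectors are $v_1=(R,w)$ and $v_0=(R,w-1)$. As $q$ goes from $\frac12$ to 1, $w$ goes from 0 to 1. It does so monotonically, because $t_1/t_2$ is monotonic and a chain has only one realisation.

The two instantons for a given field have $w=b$ and $w=1-b$, the latter with $\varphi$ reversed. Their mass parameter $\mu_2(w)=R(q^2t_1+t_2)$ is given by

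$$\frac{I}{I_0}=\frac{\mu_2(w)}{R^2}=\frac1w\cdot\frac qp\cdot\frac{(1+pq^2)(1+pq)(2-q^3)}{(2+pq)(1+2pq)} .\tag{5.3}$$

For weak fields we expand about $q=\frac12$ and $q=1$. In the second case $1-w=p+O(p^3)$ and $I/I_0=1/(2p)+5/4+O(p)$. The results are

$$I=\tfrac{25}{16}\,I_{\rm mon}\,(1+O(b))\quad(w=b),\qquad I=I_{\rm mon}+I_0\,(1+O(b))\quad(w=1-b).\tag{5.4}$$

### 5.2. A Gap in the Action

Let $v$ be any chain with $N\ge2$ and $d_1=R$, and let $t'$ be any nut positions for the shortened chain $v'$. Start from $t=(0,t')$ and increase both $\ell_0$ and $\ell_1$ by $x$, so that $t_1^2=x$. By (4.3) and (4.8),

$$\frac{dJ_v}{dx}=-2\log(\lambda_0\lambda_1)\ge\log\frac{R^2}{x}.$$

Integrating over $0<x<R^2$ and using (4.9), we obtain

$$\sup J_v\ge\sup J_{v'}+R^2 .\tag{5.5}$$

For a realised chain, $\sup J_v=\mu$ by (4.4). Any instanton with $N\ge2$ and $w=|w_{N-1}|$ therefore satisfies

$$\mu\ \ge\ \mu_2(w)+(N-2)R^2\ \ge\ \frac{R^2}{1-w^2}+(N-1)R^2 .\tag{5.6}$$

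If $w=1-b$, this is (1.2).

If $w=b\le\frac12$, then $q\le\frac23$, since $w=\frac{33}{62}$ at $q=\frac23$. In this range $p^2q\le\frac18\le pq^2$, $pq\le\frac14$ and $2-q^3\ge\frac{46}{27}$. Equation (5.1) gives $w\le\frac{10}9(1-p/q)$, and (5.3) then gives

$$\frac{b\,\mu_2(b)}{R^2}>\frac{7}{10}\,\frac qp\ \ge\ \frac{7}{10-9b}\ >\ \frac12+\frac{4b}3\ \ge\ b+\frac1{2-b}.$$

Hence $\mu_2(b)I_0/R^2>I_{\rm mon}+I_0$, and the first inequality in (5.6) again yields (1.2). The second formula in (5.4) shows that the coefficient $I_0$ is optimal. This completes the proof of result 3.

### 5.3. Interpretation in Four Dimensions

In each instanton the surface $\psi=0,\pi$ is complete, has zero extrinsic curvature, and approaches a spatial slice of the background. Setting $\psi=it$ gives a real lorentzian solution with this initial surface. These are the criteria by which the Kerr instanton is interpreted as a decay in [2].

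The $(x^5,\varphi)$ torus has $2N$ fixed points on the initial surface, which therefore has Euler number $2N$. Different values of $N$ thus give topologically different final states.

To obtain the four-dimensional field $B$, we reduce along $u_1$. For the chains of section 4.5 this circle acts freely on the rods of type $u_2$, $u_3$ and $v_N$, so no strings or struts appear. At a nut between two such rods it acts with weights $\pm1$, giving a Kaluza-Klein monopole of unit charge. The rods of type $u_1$ are bubbles. The decay products are therefore arrays of monopoles and bubbles along the axis of the field.

For $N=2$ and $w=1-b$ there is a central bubble between a monopole and an antimonopole. By (5.4), the actions of the two processes add when the field is weak.

For $N=2$ and $w=b$ there are two bubbles, each of self-intersection $\pm1$ and hence of unit magnetic charge. This is the configuration anticipated in [6]. The static bubble of this type is Page's Taub-bolt space [21], whose mass is $\frac54$ of the monopole mass. Since the Schwinger exponent is quadratic in the mass, one expects the action to be $\frac{25}{16}I_{\rm mon}$ for weak fields. This agrees with (5.4) and gives an independent check on the solution.

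## 6. Discussion

We have found that the two Kerr instantons of [2] are the first members of an infinite family, whose size grows exponentially with the number of nuts. Among all toric instantons, they are the two of least action and the only two with a spin structure. The fermion selection rule of [2] therefore extends to the whole class. With ordinary fermions, each of the two spin structures on the magnetic background allows exactly one toric instanton.

Without fermions all the new instantons are allowed. Their number does not overcome their suppression. Results 2 and 3 give

$$\sum_{\text{instantons with }N\ge2}e^{-I}\ \le\ \frac{2\,e^{-I_{\rm mon}-I_0}}{1-3e^{-I_0}}$$

whenever $I_0>\log3$, which holds throughout the semiclassical regime.

Three questions remain open. First, for $N\ge3$ we have bounded the number of instantons but have not determined it. Second, our uniqueness statements do not cover solutions with black holes, with less symmetry, or with $\partial_\psi$ not orthogonal to the other rotations.

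Third, we have not computed the fluctuation spectrum, which was not done for Kerr in [2] either. An instanton that controls a decay rate should have a single negative mode [22]. Equation (4.4) exhibits the action as a strict maximum over $N$ variables, which suggests that the new solutions have more than one. If so, they are higher saddle points connecting the background to new final states, and their contribution to exclusive rates would need a separate analysis.

## References

[1] E. Witten, Nucl. Phys. B195 (1982) 481.

[2] F. Dowker, J. P. Gauntlett, G. W. Gibbons and G. T. Horowitz, "The decay of magnetic fields in Kaluza-Klein theory," hep-th/9507143.

[3] R. C. Myers and M. J. Perry, Ann. Phys. 172 (1986) 304.

[4] F. Dowker, J. P. Gauntlett, S. B. Giddings and G. T. Horowitz, Phys. Rev. D50 (1994) 2662, hep-th/9312172.

[5] F. Dowker, J. P. Gauntlett, G. W. Gibbons and G. T. Horowitz, "Nucleation of p-branes and fundamental strings," hep-th/9512154.

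[6] A. Chamblin and R. Emparan, "Bubbles in Kaluza-Klein theories with space- or time-like internal dimensions," hep-th/9607236.

[7] Y. Chen and E. Teo, Phys. Lett. B703 (2011) 359.

[8] M. Li and S. Sun, "Gravitational instantons and harmonic maps," arXiv:2507.15284.

[9] E. Teo, "New asymptotically flat gravitational instanton," arXiv:2605.28542.

[10] L. Andersson, M. Dahl and G. Nilsson, "On the Geroch conjecture for toric gravitational instantons," arXiv:2610.41875.

[11] M. Dunajski, L. Mason and P. Tod, "The twistor construction of toric gravitational instantons," arXiv:2610.41867.

[12] S. Aksteiner, "Pure spinor factorization of Belinski-Zakharov solitons and regular gravitational instantons," arXiv:2611.03750.

[13] V. A. Belinski and V. E. Zakharov, Sov. Phys. JETP 48 (1978) 985; G. Neugebauer, J. Phys. A13 (1980) L19.

[14] T. Mishima and H. Iguchi, Phys. Rev. D73 (2006) 044030; H. Lü, J. Mei and C. N. Pope, "New black holes in five dimensions," arXiv:0804.1152.

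[15] L. Andersson, M. Dahl and G. Nilsson, "Toric gravitational instantons with four fixed points," arXiv:2611.05333.

[16] M. Li and S. Sun, "Compact toric Einstein four-manifolds," arXiv:2610.10425, appendix A.

[17] L. Andersson, M. Dahl and G. Nilsson, "On the toric Bando-Kasue-Nakajima conjecture," arXiv:2611.21430.

[18] G. Kempf and L. Ness, "The length of vectors in representation spaces," Lecture Notes in Math. 732 (1979) 233.

[19] T. Harmark, Phys. Rev. D70 (2004) 124002.

[20] S. Hollands and S. Yazadjiev, Commun. Math. Phys. 283 (2008) 749; P. O. Mazur, J. Phys. A15 (1982) 3173.

[21] D. N. Page, Phys. Lett. B78 (1978) 249.

[22] S. Coleman, Nucl. Phys. B298 (1988) 178.
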